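\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\X}{\mathbb{P}^1}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
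\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Msh}{\mathcal{M}_{\mathrm{sh},i}}
\newcommand{\Mrel}{\mathcal{M}_{\mathrm{rel},i}}
\newcommand{\Mell}{\mathcal{M}_{\mathrm{ell},i}}

\title{Equivalences of noncommutative Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori, Okawa and Ueda showed that three moduli stacks of noncommutative Hirzebruch surfaces are birational, and that in the even case generic corresponding points have equivalent derived categories. We remove the genericity and prove a converse. We extend the birational maps to an isomorphism of explicit open substacks, and show that no relation outside them gives the derived category of a noncommutative Hirzebruch surface. For arbitrary sheaf bimodules of rank 2 on $\X$, every derived equivalence preserves the abelian categories up to a shift and spherical twists. This gives an explicit classification up to derived equivalence. We also classify noncommutative quadrics, and determine which of them are noncommutative Hirzebruch surfaces.
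\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{noncommutative Hirzebruch surface} is the abelian category $\qgr\bS(\cE)$ which Van den Bergh \cite{VdB12} attaches to a coherent sheaf $\cE$ on $\X\times\X$, finite over both factors, whose two direct images are locally free of rank 2. We call such an $\cE$ a \emph{sheaf bimodule} for short.

For $i\in\{0,1\}$, Mori, Okawa and Ueda \cite{MOU} consider three moduli stacks:
\begin{itemize}
\item $\Msh$, of sheaf bimodules with $\chi(\cE)=2-i$, modulo $(\mathrm{PGL}_2)^2$;
\item $\Mrel$, of relations $I$ of a quiver $Q^i$ with four vertices;
\item $\Mell$, of quadruples $(W,L_0,L_1,L_2)$ of a smooth curve of genus one and pairwise non-isomorphic line bundles of degrees $(2,2-i,2)$.
\end{itemize}
Their main theorem \cite[Theorem 1.1]{MOU} says that these stacks are birational, and that for $i=0$ a generic triple of corresponding points gives three equivalent derived categories. Two questions remain. For exactly which points does this hold? And when do two points give the same category? We answer both.

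The first result, proved in Section \ref{sc:rel}, concerns the first question. A relation $I$ amounts to a square matrix $\delta_I$ on $\X\times\X$ whose determinant has bidegree $(2,2)$. We call $I$ \emph{geometric} if $\det\delta_I$ does not vanish identically on any fiber of either projection, and we then set $\cE_I=(\coker\delta_I)(1,-1)$. We call a point $\cE$ of $\Msh$ \emph{regular} if
\begin{equation}\label{eq:regular}
 H^1(\cE(-1,1))=H^0(\cE(-2,1))=H^0(\cE(-1,0))=0.
\end{equation}

\begin{theorem}\label{th:moduli}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item The map $I\mapsto\cE_I$ is an isomorphism from the open substack of geometric relations in $\Mrel$ onto the open substack of regular sheaf bimodules in $\Msh$. It extends the birational map of \cite{MOU}, and $\Mell$ is the locus where the support is a smooth divisor of bidegree $(2,2)$.
\item If $I$ is geometric, then $D^b\module\bfk Q^i/I\simeq D^b\qgr\bS(\cE_I)$. If not, then $D^b\module\bfk Q^i/I$ is not equivalent to the derived category of any noncommutative Hirzebruch surface.
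\item For $i=0$, the geometric relations are exactly the relations of the 3-dimensional cubic AS-regular $\bZ$-algebras $A$, and $D^b\qgr A\simeq D^b\qgr\bS(\cE_I)$ for every one of them.
\end{enumerate}
\end{theorem}

The second result, proved in Section \ref{sc:derived}, describes all derived equivalences. The sheaf bimodules may have singular or non-reduced support, and need not be invertible on it, semistable, or regular.

\begin{theorem}\label{th:derived}
Let $\cE$ and $\cE'$ be arbitrary sheaf bimodules, and let
$\Phi\colon D^b\qgr\bS(\cE')\to D^b\qgr\bS(\cE)$ be an exact equivalence. After composing $\Phi$ with a shift and with finitely many twist functors along spherical objects of $\qgr\bS(\cE)$ or their inverses, it maps $\qgr\bS(\cE')$ onto $\qgr\bS(\cE)$.
\end{theorem}

The third and main result, proved in Section \ref{sc:class}, is the classification. A \emph{twist} of $\cE$ is a sheaf bimodule $(g\times h)_*\cE(a,b)$ with $g,h\in\Aut\X$ and $a,b\in\bZ$. The dual of $\cE$ is written $\cE^*$. A relation of $Q^0$ is given by a tensor $w\in V_0\otimes V_1\otimes V_2\otimes V_3$ with $\dim V_j=2$. We write $\cE_w$ and $A(w)$ for the associated sheaf bimodule and $\bZ$-algebra, and $\rho w\in V_1\otimes V_2\otimes V_3\otimes V_0$ for the cyclic rotation of $w$.

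\begin{theorem}\label{th:main}
For arbitrary sheaf bimodules $\cE$ and $\cE'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $D^b\qgr\bS(\cE)\simeq D^b\qgr\bS(\cE')$.
\item[(b)] $\qgr\bS(\cE)\simeq\qgr\bS(\cE')$.
\item[(c)] Either $\cE'$ is a twist of $\cE$ or of $\cE^*$, or there is a geometric $w$ such that $\cE$ is a twist of $\cE_w$ and $\cE'$ is a twist of $\cE_{\rho w}$.
\end{enumerate}
Up to twists, at most four sheaf bimodules have a given derived category.
\end{theorem}

For a quadruple, let $J=\Pic^0W$, written additively, and set $q=[L_2\otimes L_0^{-1}]$. Set $\eta=[L_1\otimes L_0^{-1}]$ if $i=0$, and $\eta=[L_1^2\otimes L_0^{-1}]$ if $i=1$.

\begin{corollary}\label{cr:elliptic}
Two quadruples give equivalent derived categories if and only if they have the same $i$ and there is an isomorphism $g\colon J\to J'$ of elliptic curves such that $g(q)=q'$ and
\[
 \eta'\in\pm g(\eta)+\bZ q'\quad(i=0),\qquad\qquad \eta'\in g(\eta)+\bZ q'\quad(i=1).
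\]
\end{corollary}

In particular, when $q$ has infinite order, infinitely many points of each of the three stacks give the same category.

The last result, proved in Section \ref{sc:quadric}, concerns the abelian categories in Theorem \ref{th:moduli}(3).

\begin{theorem}\label{th:quadric}
Let $w$ and $w'$ be geometric.
\begin{enumerate}
\item One has $\qgr A(w)\simeq\qgr\bS(\cE_w)$, unless $\cE_w$ is a twist of $\cO_W$ for a divisor $W$ of bidegree $(2,2)$ on which $\cO_W(1,-1)$ has finite order. In that case $\qgr A(w)$ is not equivalent to any noncommutative Hirzebruch surface.
\item One has $\qgr A(w)\simeq\qgr A(w')$ if and only if $D^b\qgr A(w)\simeq D^b\qgr A(w')$, that is, if and only if $\cE_w$ and $\cE_{w'}$ satisfy Theorem \ref{th:main}(c).
\end{enumerate}
\end{theorem}

The exception occurs, for example, when $q$ has finite order at least 3 and $\eta=2q$.

The equivalences listed in Theorem \ref{th:main}(c) are essentially known. Twists and duals are treated in \cite{VdB12}, and for quadrics there is Van den Bergh's translation principle \cite{VdB11}. The exchange of the two rulings, for all anticanonical curves, is due to Rains \cite{Rai19,Rai25}, who also studies how the structure of a fixed surface as a blowup of a ruled surface can be changed. We make no claim of priority for statements that concern only the abelian categories of quadrics with a smooth curve. What we add is that no other \emph{derived} equivalences exist, for any sheaf bimodule.

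For commutative Hirzebruch surfaces, Theorem \ref{th:derived} is contained in the work of Bondal--Orlov \cite{BO} and Broomhead--Ploog \cite{BP}, the latter based on Ishii--Uehara \cite{IU}. Mizuno \cite{Miz} proves a noncommutative Bondal--Orlov theorem under an ampleness hypothesis on the canonical bimodule or its inverse. We have no such hypothesis. In addition, the Serre functor usually moves points, so we replace point objects by objects whose orbit under the Serre functor is bounded. Spherical objects are then simplified one twist at a time, following the ideas of \cite{IU} and \cite{BDL}.

In Theorem \ref{th:moduli}, the resolution of $\cE_I$ is of a kind familiar for semistable sheaves on a quadric (see, e.g., \cite{BH}), and part (3) rests on \cite{VdB11}. The negative statement in part (2) comes from exponential growth, which is also known for degenerate Sklyanin algebras \cite{Smi}.

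\section*{Notation and conventions}

The base field $\bfk$ is algebraically closed of characteristic zero, and all functors are $\bfk$-linear. We write $\Hom^p(M,N)=\Hom(M,N[p])$, $\Hom^*=\bigoplus_p\Hom^p$, and $\hom=\dim\Hom$. Modules are finite-dimensional. A prime marks the objects attached to $\cE'$.

\section{Recapitulation on noncommutative Hirzebruch surfaces}\label{sc:recap}

\subsection{The derived category}

Fix a sheaf bimodule $\cE$, and put $\cA=\qgr\bS(\cE)$ and $\cD=D^b\cA$. The functor $F\otimes\cE=p_{2*}(p_1^*F\otimes\cE)$ on $\coh\X$ is exact, and its right adjoint is $-\otimes\cE^*$. Iterating gives sheaf bimodules $\cE^{*n}$ for $n\in\bZ$. Serre duality on $\X$ gives $\cE^{*(n+2)}\simeq\cE^{*n}(2,-2)$.

We use the following facts from \cite{VdB12,Nym,Mor}; see \cite[Sections 2 and 5.1]{MOU}.
\begin{enumerate}
\item[(P1)] $\cA$ is Noetherian and Ext-finite. For $n\in\bZ$ there is an exact functor $f_n^*\colon\coh\X\to\cA$, fully faithful on derived categories, with right adjoint $R_n=\mathbf{R}f_{n*}\colon\cD\to D^b\coh\X$. Every object of $\cA$ is a quotient of a finite sum of the \emph{line bundles} $L_{n,a}=f_n^*\cO(a)$.
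\item[(P2)] $R_{n-1}f_n^*=0$, and $R_lf_n^*\simeq-\otimes\bS(\cE)_{nl}$ for $l\ge n$. Here $\bS(\cE)_{nl}$ is a locally free quotient of $\cE^{*n}\otimes\dots\otimes\cE^{*(l-1)}$ of rank $l-n+1$.
\item[(P3)] There is a functorial exact sequence
$0\to f_{n+2}^*F\to f_{n+1}^*(F\otimes\cE^{*n})\to f_n^*F\to0$.
\item[(P4)] With $\cD_n=f_n^*D^b\coh\X$, one has $\cD=\langle\cD_{n+1},\cD_n\rangle$ for every $n$.
\item[(P5)] Replacing $\cE$ by a twist or by $\cE^*$ gives an equivalent category. The equivalence from the category of $\cE$ to that of $\cE(-r,r)$ tensors each $R_nM$ with $\cO(r)$.
\end{enumerate}
Write $\cO=L_{0,0}$. By (P2),
\begin{equation}\label{eq:hom}
 \Hom^*(L_{n+1,-b},L_{n,a})\simeq H^*(\cE^{*n}(a,b)).
\end{equation}
Passing to right adjoints in (P3) gives distinguished triangles
\begin{equation}\label{eq:triangle}
 R_{n-1}M\to R_nM\otimes\cE^{*n}\to R_{n+1}M\to R_{n-1}M[1].
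\end{equation}
By (P4), $\cD$ has a full exceptional collection, and hence a Serre functor, which we write as $\theta[2]$. Much of this section is known in some form \cite{Mor,CN,Rai19}. We derive it from (P1)--(P4) in order to have the exact statements we need.

\begin{lemma}\label{lm:serre}
\begin{enumerate}
\item $\theta f_n^*F\simeq f_{n+2}^*(F(-2))$, and $\Hom(R_nM,F)\simeq\Hom(M,f_{n+2}^*F[1])$.
\item If $0\ne M\in\cA$, then $R_nM$ has cohomology only in degrees $0$ and $1$, and is a non-zero sheaf for $n\gg0$.
\item $\theta\cA=\cA$. Hence $\Ext^2(M,N)\simeq\Hom(N,\theta M)^*$ and $\Ext^{>2}=0$ in $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, $\theta f_n^*F$ lies in $\cD_{n+1}^\perp=\cD_{n+2}$, and $R_n\theta f_n^*F[2]\simeq F(-2)[1]$. By (P2) and (P3), $R_nf_{n+2}^*\simeq[-1]$. This gives the first formula in (1). The second follows by duality on $\X$ and on $\cD$.

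The second formula gives $\Hom(R_nM,F[-p])=0$ for sheaves $F$ and $p\ge2$, which bounds the degrees in (2). Thus $H^1R_n$ is right exact. It kills any given line bundle for $n\gg0$, so it kills $M$ for $n\gg0$. If $R_nM=0$ and $R_{n\pm1}M$ are sheaves, then \eqref{eq:triangle} forces $R_{n\pm1}M=0$, and $M=0$ by (P4).

By (2), an object $M\in\cD$ lies in $\cA$ if and only if, for every $n\gg0$, one has $\Hom^p(L_{n,a},M)=0$ for $p\ne0$ and $a\ll0$. This condition is $\theta$-invariant by (1).
\end{proof}

\subsection{Numerical invariants}

Put $e=\chi(\cE)-2$. Then $F\otimes\cE^{*n}$ has degree $2\deg F+(-1)^ne\rk F$. By (P2)--(P4), the group $K_0(\cD)\simeq\bZ^4$, its Euler form, and the classes $[L_{n,a}]$ depend only on $e$.

Let $\Sigma=\mathbb{P}(\cO\oplus\cO(e))$ be the commutative Hirzebruch surface, with fiber class $\ff$ and tautological class $\hh$. Thus $\hh^2=e$, $\hh\cdot\ff=1$, $K=-2\hh+(e-2)\ff$, and $K^2=8$. We obtain an isometry
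\[
 K_0(\cD)\simeq K_0(\Sigma),\qquad [L_{n,a}]\mapsto\bigl[\cO_\Sigma\bigl((a+\lfloor n/2\rfloor e)\ff-n\hh\bigr)\bigr],
\]
under which $\theta$ acts as $-\otimes\omega_\Sigma$. It defines $\rk M$, $c_1(M)$ and $\chi(M)=\chi(R_0M)$. Put $m(M)=c_1(M)\cdot\ff$, so that
\[
 \rk R_nM=(n+1)\rk M+m(M).
\]

An object $M\in\cA$ is \emph{torsion} if $\rk M=0$. It is \emph{vertical} if moreover $m(M)=0$; then $c_1(M)=b\ff$ and $\chi(R_nM)=\chi(M)+nb$. It is \emph{$0$-dimensional} if moreover $b=0$. By Lemma \ref{lm:serre}(2), for $M\neq0$ one of the numbers
\begin{equation}\label{eq:positive}
 \rk M,\quad m(M),\quad b,\quad\chi(M)
\end{equation}
is non-zero, and the first such is positive. So these three classes are Serre subcategories, $0$-dimensional objects have finite length, and an object of $\cA$ of class zero is zero.

Riemann--Roch gives $\chi(M,N)=-c_1(M)\cdot c_1(N)$ for torsion $M$ and $N$. It also gives $\chi(M,P)=\chi(P,M)=\rk M\cdot\chi(P)$ for $0$-dimensional $P$.

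\begin{lemma}\label{lm:line}
\begin{enumerate}
\item $L_{n,a}$ has no non-zero torsion subobject, and $f_n^*\cO_x$ has no non-zero $0$-dimensional subobject.
\item $\Hom(L_{n,a},L_{l,b})=0$ for $l>n$.
\item An object $L\in\cA$ of class $[L_{n,a}]$ with no non-zero torsion subobject is isomorphic to $L_{n,a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ is a subobject of some $f_n^*F$, then $H^0(R_{n-1}N)=0$. If $N$ is torsion, this gives $m(N)\le0$, so $N$ is vertical. When $F=\cO(a)$, the sheaf $R_lN$ for $l\gg0$ is then a torsion subsheaf of a vector bundle, so $N=0$. If $N$ is $0$-dimensional, the same vanishing gives $\chi(N)\le0$, so $N=0$. This proves (1).

A non-zero map between torsion-free objects of rank one is injective, and its cokernel has $m\ge0$. This proves (2). It also gives $\Ext^2(L_{n,a},L)=\Hom(L,\theta L_{n,a})^*=0$ in (3). As $\chi(L_{n,a},L)=1$, there is an injection $L_{n,a}\to L$, and its cokernel has class zero.
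\end{proof}

\begin{lemma}\label{lm:growth}
For $M,N\in\cD$, one has $\dim\Hom^*(M,\theta^nN)=O(n^2)$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
The support of $\cE$ contains no fiber. So $\cE$ is filtered by torsion-free sheaves $G$ of rank one on integral curves $Z$ of bidegree $(1,1)$ or $(2,2)$. Tensoring with $\cO(a,-a)$ does not change $\chi(G)$, and $H^1(G)=\Hom(G,\omega_Z)^*$ vanishes once $\chi(G)>\chi(\omega_Z)$. The same applies to $\cE^*$. Hence there is a constant $c$ such that all summands of $\cO(a)\otimes\cE^{*l}$ have degree at least $a-c$, for all $a$ and $l$.

By (P2), $\cO(a)\otimes\bS(\cE)_{l,l+t}$ has rank $t+1$ and summands of degree at least $a-ct$. So for line bundles $M$ and $N$, the dimension of $\Ext^1(\theta^nM,N)$ is $O(n^2)$ as $n\to+\infty$. The group $\Ext^2$ vanishes for large $n$, and the Euler characteristic is $O(n^2)$. Serre duality handles the other direction, and line bundles generate $\cD$.
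\end{proof}

\subsection{Points}

A \emph{point} is a $0$-dimensional object with $\chi=1$. By Lemma \ref{lm:line}(1), a non-zero map $f_{n+1}^*\cO_y\to f_n^*\cO_x$ is injective, and its cokernel is a point. Such maps correspond to non-zero maps $\cO_y\to\cO_x\otimes\cE^{*n}$, so for every $x$ there is one.

\begin{lemma}\label{lm:points}
Let $M\in\cA$ be torsion with $m(M)>0$, and suppose that $\Hom^*(P,M)=0$ for all points $P$. Then $\cE$ is a line bundle $\cU$ on a divisor $W$ of bidegree $(2,2)$, and
\begin{equation}\label{eq:points}
 u^*R_0M\otimes\cU\simeq v^*(R_1M(2)),
\end{equation}
where $u,v\colon W\to\X$ are the projections. In particular, $c_1(M)\cdot K=0$.
\end{lemma}

\begin{proof}
Each non-zero map $\cO_y\to\cO_x\otimes\cE$ induces a bijection
$\Hom^*(\cO_x,R_0M)\to\Hom^*(\cO_y,R_1M)$.
If $\cE$ needs two generators at $(x,y)$, then $\cO_x\otimes\cE\simeq\cO_y^2$, and we obtain a pencil of linear maps all of which are bijective. Since $\bfk$ is algebraically closed, both spaces vanish. This contradicts $\rk R_0M>0$. So the pure sheaf $\cE$ is locally cyclic, and is therefore a line bundle $\cU$ on a divisor $W$.

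As $\omega_W$ is trivial, $u^!F=u^*(F(2))$, and likewise for $v$. Put $N=\cU\otimes u^*\cO(-2)$. For $G\in D^b\coh W$, the unit $G\to u^!u_*G$ gives a map $v_*(G\otimes N)\to u_*G\otimes\cE$. By adjunction we get a natural map $f_1^*v_*(G\otimes N)\to f_0^*u_*G$, which is non-zero for $G=\cO_z$ with $z\in W$.

Apply $\Hom(-,M)$. By Yoneda's lemma, the resulting natural transformation comes from a morphism $u^!R_0M\to N^{-1}\otimes v^!R_1M$. Its cone is right orthogonal to every $\cO_z$, so it is zero. This proves \eqref{eq:points}. Taking Euler characteristics gives $2(\deg R_1M-\deg R_0M)=(e-2)m(M)$, and the left side equals $2c_1(M)\cdot\hh$.
\end{proof}

\section{Sheaf bimodules and relations of quivers}\label{sc:rel}

\subsection{The moduli stack of relations}

The quiver $Q^i$ has vertices $1,2,3,4$, two arrows $1\to2$, and two arrows $3\to4$. In addition, $Q^0$ has two arrows $2\to3$, while $Q^1$ has three arrows $2\to3$, $1\to3$ and $2\to4$. Set
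\[
 \cP=\cO^2\quad(i=0),\qquad\qquad\cP=\cO\oplus\cO(-1,0)\oplus\cO(0,-1)\quad(i=1)
\]
on $\X\times\X$. Identify the spans of the arrows $3\to4$ and $1\to2$ with $V_0=H^0(\cO(1,0))$ and $V_2=H^0(\cO(0,1))$. The spaces of paths $2\to3$, $1\to3$, $2\to4$ and $1\to4$ are then the spaces of sections of $\cP$, $\cP(0,1)$, $\cP(1,0)$ and $\cP(1,1)$.

A \emph{relation} is a subspace $I\subset H^0(\cP(1,1))$ of dimension $2+i$. (The stack in \cite{MOU} also allows linearly dependent relations, which we discard.) It defines a map
\[
 \delta_I\colon I\otimes\cO(-1,-1)\to\cP.
\]
We have $\Mrel=[\Gr(2+i,H^0(\cP(1,1)))/\Gamma]$, where $\Gamma$ is the group of automorphisms of $\bfk Q^i$ fixing the vertices, modulo rescalings at the vertices. Under the identifications above, $\Gamma$ is the group of pairs $(g,\,g^*\cP\simeq\cP)$ with $g\in(\mathrm{PGL}_2)^2$, modulo scalars.

The birational map of \cite{MOU} sends $\cE$ to the relations of the full exceptional collection
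\begin{equation}\label{eq:EC}
 (E_1,E_2,E_3,E_4)=(L_{1,-2},L_{1,-1},L_{0,-1},L_{0,0}).
\end{equation}

\begin{proposition}\label{pr:stack}
Theorem \ref{th:moduli}(1) holds. For $\cE=\cE_I$, the collection \eqref{eq:EC} is strong, with endomorphism algebra $\bfk Q^i/I$.
\end{proposition}

\begin{proof}
If $I$ is geometric, then $\cK=\coker\delta_I$ is pure, and is supported on a divisor of bidegree $(2,2)$ containing no fiber. So it is a sheaf bimodule. Its resolution gives \eqref{eq:regular}. It also identifies $H^*(\cK(a,b))$, for $a,b\in\{0,1\}$, with the corresponding space of paths modulo $I$. The second assertion now follows from \eqref{eq:hom}.

Conversely, let $\cE$ be regular and put $\cK=\cE(-1,1)$. Then $\cK$ has only $H^0$, of dimension $2-i$. The sheaves $\cK(-1,0)$ and $\cK(0,-1)$ have only $H^1$, of dimension $i$, and $\cK(-1,-1)$ has only $H^1$, of dimension $2+i$. Beilinson's resolution of the diagonal therefore expresses $\cK$ as the cone of a map from $\cO(-1,-1)^{2+i}$ to an extension of $(\cO(-1,0)\oplus\cO(0,-1))^i$ by $\cO^{2-i}$. This extension splits. Hence $\cK\simeq\coker\delta_I$ for a geometric $I$.

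In a flat family, the surjection $\cP\to\cK$ extends from a fiber to a neighborhood, because $\Ext^1(\cP,\cK)=0$. The kernel is flat and $\cO(-1,-1)^{2+i}$ is rigid, so the whole resolution extends. Isomorphisms of cokernels lift uniquely to resolutions, because $\Hom^*(\cP,\cO(-1,-1))=0$. Thus the stack of regular sheaf bimodules is the quotient of the geometric locus of the Grassmannian by $\Aut\cP$. Removing scalars and dividing by $(\mathrm{PGL}_2)^2$ gives the isomorphism.

Finally, by \cite[Section 6.2]{MOU}, sheaf bimodules supported on a smooth divisor of bidegree $(2,2)$ correspond to quadruples with $L_0\not\simeq L_2$. Here $L_2=\cO_W(1,0)$, $L_0=\cO_W(0,1)$, and $\cK=L_1$. Condition \eqref{eq:regular} says exactly that $L_1\not\simeq L_0,L_2$.
\end{proof}

\subsection{Geometric tensors}\label{sc:tensor}

Let $i=0$, $V_1=H^0(\cP)$ and $V_3=I^*$. The inclusion of $I$ is a tensor $w\in V_0\otimes V_1\otimes V_2\otimes V_3$, and $\delta_I$ is the matrix $w(\varphi_0,-,\varphi_2,-)$.

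A linear space of singular $2\times2$ matrices has a common kernel on the left or on the right. Hence $I$ is geometric if and only if the contraction of $w$ with $\varphi_j\otimes\varphi_{j+1}$ is non-zero for all $j\in\bZ/4\bZ$ and all non-zero $\varphi_j\in V_j^*$, $\varphi_{j+1}\in V_{j+1}^*$. This is Van den Bergh's notion of a geometric tensor, and it is invariant under $\rho$.

By \cite[Section 5]{VdB11} (see also \cite[Section 2]{OU} and \cite[Section 3.2]{BR}), geometric tensors classify 3-dimensional cubic AS-regular $\bZ$-algebras. The algebra $A=A(w)$ is Noetherian, has $A_{j,j+1}=V_j$ for $j=0,1,2$, and has relations $I$ in $A_{03}$. Let $G_n\in\qgr A$ be the image of $e_{-n}A$. Then $(G_{n-3},\dots,G_n)$ is a full strong exceptional collection for every $n$, and its algebra for $n=0$ is $\bfk Q^0/I$. Together with Proposition \ref{pr:stack}, this proves Theorem \ref{th:moduli}(3).

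\begin{lemma}\label{lm:rotation}
If $(E_1,\dots,E_4)$ is a full strong exceptional collection with relations given by a geometric $w$, then $(\theta E_4,E_1,E_2,E_3)$ is one with relations given by $\rho w$.
\end{lemma}

\begin{proof}
The object $\theta E_4[2]$ corresponds to the simple top of the projective module $E_4$. So $\theta E_4$ is the complex
\[
 V_3^*\otimes E_1\to V_0\otimes E_3\to E_4
\]
in degrees $0,1,2$. Therefore $\Hom^*(\theta E_4,E_j)$ for $j=1,2,3$ is $V_3$, $V_2\otimes V_3$, and the cokernel of the injection $w\colon V_0^*\to V_1\otimes V_2\otimes V_3$, all in degree zero.
\end{proof}

The resolution of the simple $A$-modules gives exact sequences $0\to G_{n-4}\to G_{n-3}^2\to G_{n-1}^2\to G_n\to0$. The proof above then shows that $\theta G_n\simeq G_{n-4}$, and that $A(\rho w)$ is $A(w)$ with its indices shifted by one.

\subsection{Non-geometric relations}

The next proposition and Lemma \ref{lm:growth} complete the proof of Theorem \ref{th:moduli}.

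\begin{proposition}
If $I$ is not geometric, then $\dim\Hom^*(M,\theta^nN)$ is not polynomially bounded in $|n|$ for some $M,N\in D^b\module\bfk Q^i/I$.
\end{proposition}

\begin{proof}
Passing to the opposite algebra exchanges the two factors of $\X\times\X$ and does not affect the conclusion. So we may work with representations of $(Q^i,I)$, and assume that $\det\delta_I$ vanishes on $\ell=\X\times\{y\}$.

Then $(\coker\delta_I)|_\ell$ has a direct summand $\cO(d)$, with $d\ge-1$. The image of $\delta_I|_\ell$ is a quotient of $\cO(-1)^{2+i}$, so it has no $H^1$. Hence the maps $H^0(\cP(0,1))\to H^0(\cO(d))$ and $H^0(\cP(1,1))/I\to H^0(\cO(d+1))$ are surjective. Together with evaluation $V_2\to\bfk$ at $y$, they define a quotient $M$ of the projective representation at the vertex 1, of dimension vector
\[
 (d_1,d_2,d_3,d_4)=(1,1,d+1,d+2).
\]

Representations supported on $\{2,3,4\}$ have projective dimension at most one, and the algebra has global dimension two. For both values of $i$,
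\[
 \chi(M,M)=\sum_jd_j^2-\sum_{\text{arrows }j\to l}d_jd_l+(2+i)d_1d_4=3.
\]
Since $\hom(M,M)=1$, we get $\dim\Ext^2(M,M)\ge2$.

Let $S$ be the simple top of $M$. The radical of $M$ is supported on $\{2,3,4\}$, so $\Ext^2(S,M)\to\Ext^2(M,M)$ is surjective. Dually, $\Hom(\theta^{-1}M,M)$ has dimension at least two and injects into $\Hom(\theta^{-1}M,S)$. By Nakayama's lemma there is a surjection $H^0(\theta^{-1}M)\to M^2$.

As the global dimension is two, $\theta^{-1}$ is right t-exact. Hence $H^0(\theta^{-n}M)$ surjects onto $M^{2^n}$ for all $n\ge0$.
\end{proof}

\section{Objects with bounded Serre orbit}\label{sc:null}

We return to an arbitrary $\cE$. An object of $\cA$ is \emph{null} if it is torsion and all its subobjects $N$ satisfy $c_1(N)\cdot K=0$. Null objects form a $\theta$-stable Serre subcategory containing the $0$-dimensional objects.

A null object $M$ satisfies $c_1(M)^2=-2m(M)^2$ and $[\theta M]=[M]$, and it is $0$-dimensional if it is vertical. We call it \emph{pure} if it has no non-zero $0$-dimensional subobject. A \emph{$(-2)$-object} is a pure null object with $m=1$.

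\subsection{Structure of null objects}

\begin{lemma}\label{lm:simple}
Every simple object of $\cA$ is null.
\end{lemma}

\begin{proof}
Let $M$ be simple and not $0$-dimensional. For a point $P$, both $\Hom(P,M)$ and $\Ext^2(P,M)=\Hom(M,\theta P)^*$ vanish. As $\chi(P,M)=\rk M\ge0$, the object $M$ is torsion and $\Hom^*(P,M)=0$.

Suppose that $M$ is vertical. Then $R_nM$ is a non-zero torsion sheaf for $n\gg0$, so $M$ is a quotient of some $f_n^*\cO_x$. The kernel is non-zero since $f_n^*\cO_x$ is not simple, so it has $c_1=\ff$ by Lemma \ref{lm:line}(1). Then $M$ is $0$-dimensional, a contradiction. Hence $m(M)>0$, and Lemma \ref{lm:points} applies.
\end{proof}

\begin{lemma}\label{lm:Rn}
Each $R_n$ restricts to an exact faithful functor from null objects to $\coh\X$. A null object $M$ is pure if and only if $R_nM$ is locally free.
\end{lemma}

\begin{proof}
The image of a map between a null object and $f_l^*\cO_x$, in either direction, is null and vertical, hence $0$-dimensional. So Lemmas \ref{lm:serre}(1) and \ref{lm:line}(1) give
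\[
 \Hom(H^1R_nM,\cO_x)=\Hom(M,f_{n+2}^*\cO_x)=0
\]
for all $x$, and $R_nM$ is a sheaf. It has rank $m(M)$, and length $\chi(M)$ if $m(M)=0$. This proves faithfulness, and shows that $0$-dimensional subobjects give torsion subsheaves. If $M$ is pure, then $\Hom(\cO_x,R_nM)=\Hom(f_n^*\cO_x,M)=0$.
\end{proof}

An object $M\in\cD$ is \emph{spherical} if $\theta M\simeq M$ and $\Hom^*(M,M)\simeq\bfk\oplus\bfk[-2]$.

\begin{lemma}\label{lm:filtration}
Every $(-2)$-object is spherical. Every pure null object has a filtration whose successive quotients, starting from the subobject, are $(-2)$-objects with non-increasing $\chi$.
\end{lemma}

\begin{proof}
Let $M\neq0$ be pure null. The slope $\chi/m$ of its non-zero subobjects is bounded above, by Lemma \ref{lm:Rn}. Among the subobjects of maximal slope choose $N$ with $m(N)$ minimal.

Consider a non-zero map from $N$ to $N$ or to $\theta N$. A non-zero kernel would have smaller slope than $N$, so the image would have larger slope, which is impossible. The map is therefore injective, and it is an isomorphism since the classes agree. Hence $\hom(N,N)=1$ and $\hom(N,\theta N)\le1$, so that $2m(N)^2=\chi(N,N)\le2$. It follows that $m(N)=1$ and that $N$ is spherical.

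If $M$ is a $(-2)$-object, then $N=M$. In general $M/N$ is pure, and its subobjects have slope at most that of $N$. We conclude by induction.
\end{proof}

\begin{proposition}\label{pr:types}
One of the following cases occurs.
\begin{enumerate}
\item[(I)] There is no $(-2)$-object.
\item[(II)] There is exactly one $(-2)$-object $C_0$, and it is simple.
\item[(III)] The $(-2)$-objects form a sequence $(C_j)_{j\in\bZ}$, with $\chi(C_j)=\chi(C_0)+jr$ for some $r\ge1$. One has $\Hom(C_j,C_l)\ne0$ if and only if $j\le l$, and $\Ext^1(C_j,C_l)\ne0$ if and only if $|j-l|\ge2$. Moreover $\Hom^*(C_j,C_{j+1})=\bfk^2$ lies in degree zero, and both evaluation and coevaluation give exact sequences
\begin{equation}\label{eq:mutation}
 0\to C_{j-1}\to C_j^2\to C_{j+1}\to0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
A non-zero subobject of a $(-2)$-object is again one, and a non-zero map between $(-2)$-objects is injective. For two of them,
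\[
 2=\chi(C,C')=\hom(C,C')+\hom(C',C)-\dim\Ext^1(C,C').
\]
So they are isomorphic if $\chi(C)=\chi(C')$, and $\hom(C,C')=2+\dim\Ext^1(C,C')$ if $\chi(C)<\chi(C')$. If there is only one $(-2)$-object, it is therefore simple.

Otherwise, choose $C$ and $C'$ with $r=\chi(C')-\chi(C)>0$ minimal, and put $V=\Hom(C,C')$. Two independent elements of $V$ have different images, so by minimality of $r$ these images generate $C'$. Hence the corresponding maps of line bundles $R_0C\to R_0C'$ have no common zero. This forces $\dim V=2$.

By Lemma \ref{lm:Rn}, the kernel of $V\otimes C\to C'$ and the cokernel of $C\to V^*\otimes C'$ are $(-2)$-objects, with Euler characteristics $\chi(C)-r$ and $\chi(C')+r$. Iterating gives the sequence $(C_j)$, which exhausts the $(-2)$-objects by minimality of $r$. Finally, \eqref{eq:mutation} gives $\hom(C_j,C_l)\ge\hom(C_j,C_{j+2})=3$ for $l\ge j+2$. This and Serre duality give the statement on $\Ext^1$.
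\end{proof}

\subsection{An intrinsic description}

Let $\cB\subset\cD$ be the subcategory of objects $M$ such that, for each $N\in\cD$, the dimension of $\Hom^*(\theta^nN,M)$ is bounded for $n\in\bZ$. Every exact equivalence commutes with Serre functors, and so preserves $\cB$.

\begin{lemma}\label{lm:bounded}
Let $M\in\cA$. Then $\Ext^2(\theta^n\cO,M)=0$ for $n\gg0$, and for all $n$ if $M$ is torsion. If $\hom(\theta^n\cO,M)$ is bounded for $n\gg0$, then $M$ is torsion. If it is bounded for $n\in\bZ$, then $M$ is null.
\end{lemma}

\begin{proof}
We have $\Ext^2(\theta^n\cO,M)=\Hom(M,L_{2n+2,-2n-2})^*$, so the first assertion follows from (P1) and Lemma \ref{lm:line}. Since $\chi(\theta^n\cO,M)=4n^2\rk M+O(n)$, the second follows. In the last case, for $N\subset M$, the number $\chi(\theta^n\cO,N)=\chi(N)-n\,c_1(N)\cdot K$ is bounded above for $n\in\bZ$.
\end{proof}

\begin{proposition}\label{pr:B}
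An object $M\in\cD$ lies in $\cB$ if and only if all its cohomology objects are null.
\end{proposition}

\begin{proof}
A null object is an iterated extension of $(-2)$-objects and $0$-dimensional objects. The former are fixed by $\theta$. For the latter, $\dim\Hom^*(L,P)=\chi(P)$ for every line bundle $L$, by Lemma \ref{lm:Rn}. So null objects lie in $\cB$.

Conversely, let $M\in\cB$. The spectral sequence $\Ext^p(\theta^n\cO,H^sM)\Rightarrow\Hom^{p+s}(\theta^n\cO,M)$ degenerates whenever its column $p=2$ vanishes. This holds for $n\gg0$, so each $H^sM$ is torsion by Lemma \ref{lm:bounded}. It then holds for all $n$, so each $H^sM$ is null.
\end{proof}

Let $P$ and $P'$ be simple $0$-dimensional objects, and $C$ a $(-2)$-object. Since $\chi(P,P')=0$, one has $\Hom^*(P,P')\ne0$ only if $P'\simeq P$ or $P'\simeq\theta P$. Likewise, $\Hom^*(C,P)$ and $\Hom^*(P,C)$ vanish unless $P$ is a quotient of $C$, in which case $P$ is the cokernel of a map of $(-2)$-objects. Hence there is a completely orthogonal decomposition
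\begin{equation}\label{eq:blocks}
 \cB=\cC\oplus\bigoplus_o\cB_o.
\end{equation}
Here $\cC$ is generated by the $(-2)$-objects, $o$ runs over the $\theta$-orbits of simple $0$-dimensional objects outside $\cC$, and $\cB_o$ is generated by $o$.

\section{Derived equivalences}\label{sc:derived}

\subsection{Spherical objects}

Let $T_j$ be the twist functor along $C_j$ \cite{ST}. It is an autoequivalence of $\cD$, with triangles
\[
 \Hom^*(C_j,M)\otimes C_j\to M\to T_jM,\qquad T_j^{-1}M\to M\to\Hom^*(M,C_j)^*\otimes C_j.
\]
One has $T_jC_j\simeq C_j[-1]$, and in case (III) also $T_jC_{j+1}\simeq C_{j-1}[1]$. By \eqref{eq:mutation}, the images of two consecutive $C_j$ under an equivalence determine the images of all of them. In particular,
\begin{equation}\label{eq:TT}
 T_0T_1C_j\simeq C_{j-2}\qquad\text{for all }j,
\end{equation}
as one checks directly for $j=1,2$.

\begin{lemma}\label{lm:pure}
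The cohomology objects of a spherical object $M$ are pure null.
\end{lemma}

\begin{proof}
They are null by Proposition \ref{pr:B}. The spectral sequence $\bigoplus_s\Ext^p(H^sM,H^{s+t}M)\Rightarrow\Hom^{p+t}(M,M)$ has three columns, so its middle column survives. Hence $\Ext^1(H,H)=0$ for $H=H^sM$.

We now use an argument of Mukai \cite{Muk}. Let $T\subset H$ be the maximal $0$-dimensional subobject, and put $N=H/T$. Then $\Hom(T,N)=0$ and $\Ext^2(N,T)=\Hom(T,\theta N)^*=0$. The first vanishing shows that $\Ext^1(T,T)$ injects into $\Ext^1(T,H)$. The second shows that its image lifts to $\Ext^1(H,H)=0$. So $\Ext^1(T,T)=0$, and $\chi(T,T)=0$ gives $T=0$.
\end{proof}

For a spherical object $M$, let $H^a$ and $H^b$ be its lowest and highest non-zero cohomology objects, and call $b-a$ its \emph{width}. In the filtrations of Lemma \ref{lm:filtration}, let $C_j$ be the first factor of $H^a$, and $C_l$ the last factor of $H^b$. Thus $C_j\subset H^a$ and all factors of $H^a$ have index at most $j$, while $H^b\twoheadrightarrow C_l$ and all factors of $H^b$ have index at least $l$.

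\begin{lemma}\label{lm:width}
If $a=b$, then $M$ is a shift of a $(-2)$-object. If $a<b$, then we are in case (III), $j=l-1$, and $T_l^{-1}M$ has smaller width than $M$.
\end{lemma}

\begin{proof}
If $l\le j$, the composition $H^b\to C_l\to C_j\to H^a$ is a non-zero element of $\Hom(H^b,H^a)=\Hom^{a-b}(M,M)$. Then $a=b$ and this map is invertible, so $M\simeq C_l[-a]$. Since $a=b$ implies $l\le j$, we may assume from now on that $a<b$ and $j<l$.

Let $N$ be the fiber of $M\to C_l[-b]$, and consider the exact sequence
\[
 \Hom(N,M[a-b])\to\Hom^{a+1}(C_l,M)\to\Hom(M,M[a+1-b]).
\]
The first term is $\Hom(H^bN,H^a)$. It vanishes because the factors of $H^bN$ have index at least $l$. The second map is zero: its target vanishes if $b>a+1$, and if $b=a+1$, no automorphism of $M$ factors through $C_l[-b]$. As $\Hom(C_l,H^a)=0$, we obtain
\begin{equation}\label{eq:vanish}
 \Hom^p(C_l,M)=0\qquad\text{for }p\le a+1.
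\end{equation}
There are injections $\Ext^1(C_l,C_j)\hookrightarrow\Ext^1(C_l,H^a)\hookrightarrow\Hom^{a+1}(C_l,M)$. Hence $j=l-1$ by Proposition \ref{pr:types}.

Put $\widetilde M=T_l^{-1}M$. By \eqref{eq:vanish} and Serre duality, $\Hom^*(M,C_l)^*\otimes C_l$ has cohomology only in degrees $[a,b]$. So $\widetilde M$ has cohomology only in degrees $[a,b+1]$, one has $H^a\widetilde M\subset H^a$, and
\[
 H^{b+1}\widetilde M=\coker\bigl(H^b\to\Hom(H^b,C_l)^*\otimes C_l\bigr).
\]
The bundle $R_0H^b$ is a sum of line bundles of degree at least $\deg R_0C_l$, and $\Hom(H^b,C_l)$ embeds in $\Hom(R_0H^b,R_0C_l)$. So the displayed map becomes surjective after applying $R_0$. Thus $H^{b+1}\widetilde M=0$, and
\[
 \Hom(H^b\widetilde M,C_l)=\Hom^{-b}(\widetilde M,C_l)=\Hom^{-b}(M,C_l[-1])=0.
\]

If $\widetilde M$ had the same width as $M$, its indices would therefore satisfy $\tilde\jmath\le j$ and $\tilde l>l$. This contradicts the equality $\tilde\jmath=\tilde l-1$, which we have proved for every spherical object of positive width.
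\end{proof}

So there is no spherical object in case (I), there is one up to shift in case (II), and there are infinitely many in case (III). The case is therefore a derived invariant. Moreover, $\cC$ is the subcategory generated by all spherical objects.

\begin{proposition}\label{pr:pair}
Let $\Phi\colon\cD'\to\cD$ be an equivalence in case (III). After composing $\Phi$ with a shift and with functors $T_j^{\pm1}$, and renumbering the $C_j$, one has $\Phi C'_j\simeq C_j$ for all $j$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:width}, we may assume that $\Phi C_0'$ is a shift of $C_0$. Put $M=\Phi C_1'$, so that $\Hom^*(C_0,M)$ lies in a single degree. Suppose that $M$ has positive width.

If $l<0$, then $\Hom^{b+2}(C_0,M)=\Hom(H^b,C_0)^*$ is non-zero. So is $\Hom^{a+1}(C_0,M)$, which contains $\Ext^1(C_0,C_{l-1})$. If $l>1$, then $\Hom^a(C_0,M)=\Hom(C_0,H^a)$ is non-zero. So is $\Hom^{b+1}(C_0,M)$, whose dual $\Hom^{1-b}(M,C_0)$ contains $\Ext^1(C_l,C_0)$. Both are impossible, so $l\in\{0,1\}$.

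If $l=0$, then $T_0^{-1}$ lowers the width of $M$. If $l=1$, then $T_0=(T_0T_1)T_1^{-1}$ does, since $T_0T_1$ preserves the width of spherical objects by \eqref{eq:TT} and Lemma \ref{lm:pure}. The functors $T_0^{\pm1}$ only shift $C_0$. By induction we may assume that $M$ is a shift of some $C_n$.

As $\Hom^*(C_0,C_n)$ lies in a single degree, $n=\pm1$. Applying $T_0^{-1}$ if necessary, we get $n=1$. The shifts of $C_0$ and $C_1$ agree because $\Hom(C_0',C_1')\ne0$. We conclude by \eqref{eq:mutation}.
\end{proof}

\subsection{Proof of Theorem \ref{th:derived}}

The next lemma synchronizes the shifts on the different summands of \eqref{eq:blocks}.

\begin{lemma}\label{lm:rank}
Let $M\in\cD$, and let $P$ be a simple $0$-dimensional object. If $H^sM$ has positive rank, then $\Hom^{-s}(M,P)\ne0$.
\end{lemma}

\begin{proof}
A non-zero subobject $N\subset\cO$ has $\chi(N,P)>0$ and $\Ext^2(N,P)=\Hom(P,\theta N)^*=0$, so it surjects onto $P$. Hence $\cO$ has quotients $\widetilde P$ of arbitrarily large length all of whose composition factors are $P$.

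Suppose that $\Hom^{-s}(M,P)=0$, so that $\Hom^{-s}(M,\widetilde P)=0$. In the spectral sequence computing $\Hom^*(M,\widetilde P)$, the differential $\Hom(H^sM,\widetilde P)\to\Ext^2(H^{s+1}M,\widetilde P)$ is then injective. Therefore
\begin{align*}
 \rk H^sM\cdot\chi(\widetilde P)
 &\le\dim\Ext^2(H^{s+1}M,\widetilde P)+\dim\Ext^2(H^sM,\widetilde P)\\
 &=\hom(\widetilde P,\theta H^{s+1}M\oplus\theta H^sM)
 \le\hom(\cO,\theta H^{s+1}M\oplus\theta H^sM).
\end{align*}
The right side does not depend on $\widetilde P$, so $\rk H^sM=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:derived}]
The equivalence $\Phi$ maps $\cB'$ onto $\cB$ and $\cC'$ onto $\cC$. In case (III), normalize $\Phi$ as in Proposition \ref{pr:pair}.

Let $P\in\cA$ be simple and $0$-dimensional. We claim that $\Phi^{-1}P\simeq P'[s_P]$ for a $0$-dimensional $P'$ and an integer $s_P$.

If $P\in\cC$, we are in case (III), and $P$ is the cone of a non-zero map $C_j\to C_l$. The claim then holds with $s_P=0$. Otherwise, $M=\Phi^{-1}P$ is indecomposable and orthogonal to $\cC'$, so it lies in a single $\cB'_o$. Let $H^a$ and $H^b$ be its extreme cohomology objects. A simple quotient of $H^b$ and a simple subobject of $H^a$ lie in the same $\theta$-orbit. So for some $n$,
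\[
 0\neq\Hom(H^b,\theta^nH^a)=\Hom^{a-b}(M,\theta^nM)=\Hom^{a-b}(P,\theta^nP).
\]
Hence $a=b$, which proves the claim.

Let $L$ be the image under $\Phi$ of the line bundle $L'_{0,0}$. Then $\Hom^p(L,P)$ is non-zero exactly for $p=-s_P$. In particular $\chi(L,P)\ne0$, so some $H^sL$ has positive rank. Lemma \ref{lm:rank} gives $s_P=s$ for all $P$. In case (III) this common value is zero, and in the other cases we make it zero by a shift. In case (II), we then compose $\Phi$ with a power of $T_0$ to get $\Phi C_0'\simeq C_0$. This does not affect the objects $P$, which are orthogonal to $C_0$.

By Lemmas \ref{lm:simple} and \ref{lm:filtration}, every simple object of $\cA$ is $0$-dimensional or a $(-2)$-object. So $\Phi^{-1}$ sends all simple objects into $\cA'$. Let $0\neq M'\in\cA'$, and let $H^b$ be the highest cohomology of $\Phi M'$. As $\cA$ is Noetherian, $H^b$ has a simple quotient $S$. Then $\Hom^{-b}(M',\Phi^{-1}S)\ne0$, so $b\le0$. Thus $\Phi$ is right t-exact.

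The same reasoning shows that $\Phi$ sends all simple $0$-dimensional objects to $0$-dimensional objects with one common shift. This shift is zero, since $\Phi^{-1}P$ is an iterated extension of such objects. So $\Phi^{-1}$ is also right t-exact, and $\Phi\cA'=\cA$.
\end{proof}

\section{Explicit classification up to equivalence}\label{sc:class}

\subsection{Proof of Theorem \ref{th:main}}

Theorem \ref{th:derived} gives (a)$\Rightarrow$(b). The implication (c)$\Rightarrow$(a) follows from (P5), Proposition \ref{pr:stack} and Lemma \ref{lm:rotation}.

For (b)$\Rightarrow$(c), let $\Phi\colon\cA'\to\cA$ be an equivalence. After twisting, we may assume that $e,e'\in\{0,-1\}$. In $K_0$ one has $(\theta-1)^2[M]=8\rk M\cdot[\mathrm{pt}]$. Hence $\Phi$ preserves the rank and the class of a point up to a common sign, and the sign is positive by \eqref{eq:positive}.

A class $\alpha$ of rank one with $\chi(\alpha,\alpha)=1$ is the class of a line bundle. By Lemma \ref{lm:line}(3), $\Phi$ therefore induces a bijection on line bundles. On classes of rank zero it induces an isometry $\varphi\colon\Pic\Sigma'\to\Pic\Sigma$ with $\varphi(K')=K$, and
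\[
 c_1(\Phi M)=\varphi(c_1(M))+\rk M\cdot c_1(\Phi L'_{0,0}).
\]
In particular $e=e'$. The class $\varphi(\ff')$ has square zero and intersection $-2$ with $K$. So either $\varphi(\ff')=\ff$, or $e=0$ and $\varphi(\ff')=\hh$.

\emph{The case $\varphi(\ff')=\ff$.} There are integers $n_0$ and $a_n$ with $\Phi L'_{n,a}\simeq L_{n+n_0,a+a_n}$. So $\Phi$ maps $\cD'_n$ onto $\cD_{n+n_0}$, and $\Phi f_n'^*\simeq f_{n+n_0}^*\tau_n$ for an autoequivalence $\tau_n$ of $D^b\coh\X$ with $\tau_n\cO(a)\simeq\cO(a+a_n)$. Such a $\tau_n$ preserves $\coh\X$, where it is given by an automorphism and a line bundle. By (P2),
\[
 \tau_1(F\otimes\cE')\simeq\tau_0(F)\otimes\cE^{*n_0}
\]
functorially in $F$. The functor $-\otimes\cE$ determines the bigraded module $\bigoplus_{a,b}H^0(\cE(a,b))$, and hence $\cE$. So $\cE'$ is a twist of $\cE^{*n_0}$, which is a twist of $\cE$ or of $\cE^*$.

\emph{The case $e=0$ and $\varphi(\ff')=\hh$.} Write $L(x,y)=L_{-y,x}$ for the line bundle with $c_1=x\ff+y\hh$. Then $\Phi L'(x,y)\simeq L(y+x_0,x+y_0)$ for some $x_0$ and $y_0$. Apply Lemma \ref{lm:line}(2) in both $\cA$ and $\cA'$. It shows that a non-zero map $L(x,y)\to L(x_1,y_1)$ requires $x_1\ge x$ and $y_1\ge y$. By Serre duality and the vanishing of the Euler characteristic,
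\[
 \Hom^*(L(x,y),L(x-1,y+1))=0\qquad\text{for all }x,y,
\]
and likewise in $\cA'$. By \eqref{eq:hom}, $H^*(\cE(a,b))=H^*(\cE'(a,b))=0$ whenever $a+b=-1$. Hence all the sheaf bimodules $\cE(x,-x)$ and $\cE'(x,-x)$ are regular.

Take $x=x_0+1$, and write $\cE(x,-x)\simeq\cE_w$. Then $w$ gives the relations of the collection
\[
 (L(x-2,-1),\ L(x-1,-1),\ L(x-1,0),\ L(x,0)).
\]
By Lemma \ref{lm:rotation}, $\rho w$ gives the relations of
\[
 (L(x-2,-2),\ L(x-2,-1),\ L(x-1,-1),\ L(x-1,0)).
\]
The latter is the image under $\Phi$ of
\[
 (L'(-y_0-2,-1),\ L'(-y_0-1,-1),\ L'(-y_0-1,0),\ L'(-y_0,0)),
\]
whose relations are those of $\cE'(-y_0,y_0)$. By Proposition \ref{pr:stack}, $\cE'$ is a twist of $\cE_{\rho w}$. This proves (c).

Finally, if two equivalences $\Phi_1$ and $\Phi_2$ onto $\cA$ both fall under the second case, then $\Phi_1^{-1}\Phi_2$ falls under the first. So each case contributes at most two sheaf bimodules up to twists. \qed

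\subsection{Nonsingular quadruples}

\begin{proof}[Proof of Corollary \ref{cr:elliptic}]
The operations in Theorem \ref{th:main}(c) preserve the parity of $\chi(\cE)$. Translations of $W$ act transitively on line bundles of a fixed positive degree, and trivially on $J$. So a quadruple is determined up to isomorphism by $(J,q,\eta)$. We compute the effect of each operation, allowing $L_1\simeq L_0$ or $L_1\simeq L_2$ in intermediate steps.

Twisting by $\cO(a,-a)$ adds $aq$ to $L_1$. It fixes $q$, and adds $aq$ to $\eta$ if $i=0$, or $2aq$ if $i=1$.

The dual of a line bundle $\cU$ on $W$ is, up to a twist, $\cU^{-1}$ with the two projections exchanged \cite[Section 2.1]{MOU}. So dualizing exchanges $L_0$ and $L_2$. It replaces $L_1$ by $L_1^{-1}\otimes L_0\otimes L_2$ if $i=0$, and by $L_1^{-1}\otimes L_0$ if $i=1$. After applying $-1\in\Aut J$, the new invariants are $(q,\eta)$ and $(q,\eta+q)$ respectively.

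Let $i=0$ and $\eta\ne0,q$. In the ordering of \cite{VdB11}, $A(w)$ is the algebra of $(W,L_2,L_1,L_0)$, and the next term of its elliptic helix is $L_0\otimes L_1\otimes L_2^{-1}$. As $A(\rho w)$ is the shifted algebra, the quadruple of $\cE_{\rho w}$ is $(W,\ L_0\otimes L_1\otimes L_2^{-1},\ L_0,\ L_1)$. Its invariants are $(q,q-\eta)$.

The corollary now follows from Theorem \ref{th:main}.
\end{proof}

\section{Noncommutative quadrics}\label{sc:quadric}

Let $w$ be geometric, $\cE=\cE_w$, and $\cH=\qgr A(w)$. We identify $D^b\cH$ with $\cD$ as in Section \ref{sc:tensor}. The generators $G_n$ of $\cH$ then become the line bundles $\theta^nE_j$, for $n\in\bZ$ and $1\le j\le4$. Let $\cG$ be the set of these line bundles, and put
\[
 \cF=\{N\in\cA\mid\Hom(G,N)=0\text{ for all }G\in\cG\}.
\]
By Lemma \ref{lm:bounded}, every object of $\cF$ is null, and it is pure by Lemma \ref{lm:Rn}. Lemma \ref{lm:Rn} also shows, for a line bundle $L$ and a $(-2)$-object $C$, that
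\begin{equation}\label{eq:sections}
 \Hom(L,C)\ne0\iff\chi(L,C)>0.
\end{equation}

\begin{lemma}\label{lm:tilt}
The t-structure with heart $\cH$ is given by $\cD_\cH^{\ge1}=\{M\in\cD^{\ge0}\mid H^0M\in\cF\}$.
\end{lemma}

\begin{proof}
Since $\cG$ generates $\cH$, an object $M$ lies in $\cD_\cH^{\ge1}$ if and only if $\Hom^p(G,M)=0$ for all $p\le0$ and $G\in\cG$. Objects of the right side satisfy this.

Conversely, suppose that $M$ satisfies it, and that its lowest cohomology $N=H^aM$ has $a\le0$. Then $N\in\cF$. If $a<0$, then also $\Ext^1(G,N)\subset\Hom^{a+1}(G,M)=0$, and $\Ext^2(G,N)=0$ since $N$ is torsion. As $\cG$ generates $\cD$, this gives $N=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:III}
The sheaf bimodule $\cE_w$ is in case (III) if and only if it is a twist of $\cO_W$, for a divisor $W$ of bidegree $(2,2)$ on which $\cO_W(1,-1)$ has finite order. In that case $\cA$ has an autoequivalence sending $C_j$ to $C_{j+1}$ for all $j$.
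\end{lemma}

\begin{proof}
Assume case (III). We first show that $r\ge2$. If $r=1$, some $(-2)$-object $C$ has class $[L_{0,-2}]-[L_{1,-1}]$, and $\chi(L_{0,-2},C)=1$. By \eqref{eq:sections}, there is a non-zero map $L_{0,-2}\to C$, and it does not factor through a proper subobject. Its kernel is $L_{1,-1}$ by Lemma \ref{lm:line}(3). This contradicts $H^0(\cE(-2,1))=0$.

Since $r\ge2$, no $C_j$ has a point as a quotient, so each $C_j$ is orthogonal to all points. Apply \eqref{eq:points} to $C_0$ and $C_1$. It shows that $\cE$ is a twist of some $\cO_W$, and that $\cO_W(r,-r)$ is trivial. Thus $\cE\simeq\cE(-r,r)$, and (P5) gives the required autoequivalence.

For the converse we may twist, and assume that $\cE=\cO_W$, so that $e=-2$. Let $C$ be the cokernel of the map $L_{1,0}\to L_{0,0}$ given by $1\in H^0(\cO_W)$. Then $c_1(C)=\hh$, so $m(C)=1$, $\chi(C,C)=2$, and $[\theta C]=[C]$.

We claim that $R_nC\simeq\cO(c_n)$ for $n\ge0$, where $c_n=-2\lceil n/2\rceil$. This is clear for $n=0,1$. Taking right adjoints successively shows that $F\otimes\cE^{*n}\simeq\Psi_n(F(-c_n))(c_{n-1})$, where $\Psi_n$ is $v_*u^*$ for $n$ even and $u_*v^*$ for $n$ odd. So \eqref{eq:triangle} reads, inductively,
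\[
 \cO(c_{n-1})\to\cO(c_{n-1})\oplus\cO(c_{n-1}-2)\to R_{n+1}C.
\]
The first map is non-zero since $H^{-1}R_{n+1}C=0$, and the claim follows.

Hence neither $C$ nor $\theta C$ has a non-zero vertical subobject, and every non-zero map from $C$ to $C$ or to $\theta C$ is an isomorphism. From $\chi(C,C)=2$ we get $\theta C\simeq C$. By Proposition \ref{pr:B}, $C$ is a $(-2)$-object. If $\cO_W(1,-1)$ has finite order, then (P5) produces further $(-2)$-objects, so we are in case (III).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quadric}]
If $\cF=0$, then $\cH=\cA$ by Lemma \ref{lm:tilt}. This covers case (I), and also case (II) when $C_0\notin\cF$.

Suppose that we are in case (II) and $C_0\in\cF$. Then $\chi(G,C_0)\le0$ for all $G\in\cG$, with strict inequality for some $G$. Replacing $w$ by $\rho w$ changes neither $\cH$ nor $\cG$. It replaces $\cA$ by a heart $\cA'\simeq\qgr\bS(\cE_{\rho w})$, whose $(-2)$-object is $C_0'=C_0[t]$ for some $t$. By Lemma \ref{lm:rotation},
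\[
 1=m'(C_0')=\chi(E_2,C_0')-\chi(E_3,C_0')=(-1)^tc_1(C_0)\cdot\hh=(-1)^{t+1}.
\]
So $t$ is odd, and $\chi(G,C_0')>0$ for some $G\in\cG$. Hence $\cF'=0$ and $\cH=\cA'$. Theorem \ref{th:main} gives $\cA'\simeq\cA$.

In case (III), \eqref{eq:sections} shows that there is a least $t$ with $C_t\notin\cF$. By Lemma \ref{lm:filtration}, $\cF$ consists of the iterated extensions of the $C_j$ with $j<t$. By Lemma \ref{lm:tilt}, $\cH$ contains the spherical objects $C_t$ and $C_{t-1}[1]$, whose Euler pairing is $-2$. In a noncommutative Hirzebruch surface, spherical objects of the abelian category are $(-2)$-objects by Lemma \ref{lm:width}, and any two of them have Euler pairing $+2$. So $\cH$ is not such a surface. With Lemma \ref{lm:III}, this proves (1).

For (2), suppose that $D^b\qgr A(w)\simeq D^b\qgr A(w')$. By Theorem \ref{th:main}, there is an equivalence $\qgr\bS(\cE_{w'})\to\qgr\bS(\cE_w)$. In cases (I) and (II) we conclude by (1). In case (III), the equivalence sends $C'_j$ to $C_{j+s}$ for some $s$. After composing with a power of the autoequivalence in Lemma \ref{lm:III}, it maps $\cF'$ onto $\cF$. By Lemma \ref{lm:tilt}, it then maps $\qgr A(w')$ onto $\qgr A(w)$. The converse is clear.
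\end{proof}

\end{document}
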